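\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\bP{\mathbb P}
\def\fE{\mathbf E}
\def\fP{\mathbf P}
\def\I{\mathbf I}
\def\1{\mathbf 1}
\def\cH{\mathcal H}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cS{\mathcal S}
\def\mE{\mathscr E}
\def\dd{\mathrm d}
\def\e{\varepsilon}

\begin{document}

\title[A short proof for a fractional stochastic heat equation]{A short proof of well-posedness for the fractional stochastic heat equation of the pinning model}
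\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider mild Skorohod solutions of
\[
\partial_t u(t,x)=-(-\Delta)^{\rho/2}u(t,x)+u(t,x)\delta_0(x)\xi(t),\qquad u(0,\cdot)=1,
\]
where $\xi$ is a fractional noise with Hurst parameter $H\in(\frac12,1]$. Li, Song, Wei and Zhang proved a theorem on the existence and non-existence of $L^p$-solutions, $p\ge1$, of this equation. We give a short proof of their theorem, based on one identity for the Fourier transform of $u(t,x)$ in the noise variable. Global existence in $L^1$ for $\rho>\frac1{2H-1}$ then follows from Fubini's theorem, and non-existence in $L^p$ from H\"older's inequality. One further estimate extends global existence to $\rho>\frac1H$, the range suggested by the Weinrib--Halperin prediction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the fractional stochastic heat equation on the line
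\begin{equation}\label{e:she}
\begin{cases}
\partial_t u(t,x)=-(-\Delta)^{\rho/2}u(t,x)+u(t,x)\delta_0(x)\xi(t),\\
u(0,\cdot)=1.
\end{cases}
\end{equation}
Here $\rho\in(0,2]$, and the centered Gaussian noise $\xi$, defined on $(\Xi,\cF,\bP)$, has covariance $|t-s|^{2H-2}$ with $H\in(\frac12,1]$. Li, Song, Wei and Zhang \cite{LSWZ} studied \eqref{e:she} as a continuum version of the pinning model in a correlated environment. As in their paper, the coupling constant and the initial condition are set to $1$. Our aim is a short proof of their main theorem.

Let $X$ be the symmetric stable process with generator $-(-\Delta)^{\rho/2}$, started at $x$ under $\fP_x$, and let $g(t,\cdot)$ be the density of $X_t-X_0$. We put $\alpha:=1-1/\rho$.

\subsection{Main results and literature review}

Fix $T>0$. For bounded measurable $f,h$ on $[0,T]$, set
\[
\tilde h(s):=\int_0^Th(r)|r-s|^{2H-2}\dd r,\qquad \langle f,h\rangle:=\int_0^Tf(s)\tilde h(s)\dd s.
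\]
Let $\cH$ be the Hilbert space obtained by completion. The noise is an isonormal process $\{\xi(h),h\in\cH\}$. Let $\cF_t$ be the completed $\sigma$-field generated by the $\xi(h)$ with $h$ bounded and supported in $[0,t]$. Fix any orthonormal basis $\{e_k\}$ of $\cH$ consisting of bounded functions, let $\cS$ be its real linear span, and write $\xi_k:=\xi(e_k)$. (If $H=1$, the basis has one element.) Writing out the $L^1$-Skorohod integral of \cite{QRV} in \cite[Definition 1.1]{LSWZ} gives the following notion.

\begin{definition}[Mild Skorohod solution]\label{def:sol}
A random field $u$ on $[0,T]\times\R$ with $u(\cdot,0)\in L^1([0,T]\times\Xi)$ is a \emph{solution} of \eqref{e:she} if, for every $(t,x)$:
\begin{enumerate}
\item[(i)] $u(t,x)$ is integrable and $\cF_t$-measurable;
\item[(ii)] for each $k$, the Lebesgue integral $U_k(t,x):=\int_0^tg(t-s,x)u(s,0)\tilde e_k(s)\dd s$ exists a.s.\ and belongs to $L^1(\bP)$;
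\item[(iii)] for each $n$ and each bounded differentiable $F:\R^n\to\R$ with bounded gradient,
\begin{equation}\label{e:dual}
\E\big[(u(t,x)-1)F(\xi_1,\dots,\xi_n)\big]=\sum_{k=1}^n\E\big[U_k(t,x)\,\partial_kF(\xi_1,\dots,\xi_n)\big].
\end{equation}
\end{enumerate}
It is an \emph{$L^p$-solution} if $u(t,x)\in L^p(\bP)$ for every $(t,x)$. Uniqueness is meant up to modification.
\end{definition}

The next statement is \cite[Theorem 1.2]{LSWZ}, with one improvement: for $p<2$, part (1) is stated there under a uniqueness hypothesis.

\begin{theorem}\label{thm:main}
Let $H\in(\frac12,1]$ and $p\in(1,\infty)$.
\begin{enumerate}
\item If $\rho\in(0,2)$, then \eqref{e:she} has no $L^p$-solution, whatever $T>0$ is.
\item If $\rho=2$, then it has a unique $L^p$-solution for small $T$, and none for large $T$.
\item If $\rho\in(\frac1{2H-1},2]$, then it has a unique $L^1$-solution for every $T$.
\end{enumerate}
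\end{theorem}

\begin{proof}
Uniqueness is in Proposition \ref{prop:char}. Non-existence is in Propositions \ref{prop:small-rho} and \ref{prop:no-Lp}. Existence is in Proposition \ref{prop:local} for (2) and in Proposition \ref{prop:global} for (3).
\end{proof}

Our formulas for the solution involve neither $T$ nor the basis, so (3) yields a single solution on $[0,\infty)$.

\begin{remark}\label{rem:time}
The requirement $u(\cdot,0)\in L^1([0,T]\times\Xi)$ is not written in \cite[Definition 1.1]{LSWZ}. Integrability in time is used there implicitly, through Fubini's theorem and Gr\"onwall's inequality in \cite[Proposition 4.6]{LSWZ}, and it is part of the corresponding definition in \cite{QRV}. Appendix \ref{app} shows that uniqueness is false without it.
\end{remark}

Local $L^2$-solutions go back to the planar heat equation with spatial white noise; see Hu \cite{Hu}. Quastel, Ram\'irez and Vir\'ag \cite{QRV} solved that equation globally in $L^1$, and \cite{LSWZ} adapts their scheme to prove (3). The equation is projected on finitely many $\xi_k$, and the projected equations are solved. The resulting martingale is then shown to be uniformly integrable, by constructing the mutual energy of two local times and bounding a truncated second moment. Non-existence is proved separately, by lower bounds on the Wiener chaoses and an Ornstein--Uhlenbeck comparison between different coupling constants.

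We proceed as follows. For $\rho>1$, let $L$ be the local time of $X$ at $0$, and let $\nu_t$ be the image of $\dd L_r$, $0<r<t$, under $r\mapsto t-r$. Let $W(h):=\exp\{\xi(h)-\frac12\langle h,h\rangle\}$, where $\xi$ and $\langle\cdot,\cdot\rangle$ are extended complex-linearly in each argument. We show that an adapted integrable field solves \eqref{e:she} exactly when
\begin{equation}\label{e:key}
\E\big[u(t,x)W(ih)\big]=\fE_x\big[e^{i\nu_t(\tilde h)}\big]\qquad\text{for all }h\in\cS.
\end{equation}
In case (3) we have $\nu_t\in\cH$, and $\fE_x[W(\nu_t)]$ satisfies \eqref{e:key} by Fubini's theorem. If $u(t,x)\in L^p$, we may replace $i$ in \eqref{e:key} by a large real number $\lambda$. The left side is then at most $e^{C\lambda^2}$, while $\fE_x[e^{\lambda L_t}]$ grows like $e^{c\lambda^{1/\alpha}}$. This forces $\rho=2$ and bounds $t$.

\begin{notations}
We write $\mu(f):=\int f\dd\mu$, and $\|\cdot\|$ for the norm of $\cH^{\otimes n}$. The constant $C$ may change from line to line and does not depend on $n$.
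\end{notations}

\subsection{The pinning model and the Weinrib--Halperin prediction}

For the pinning model with renewal exponent $\alpha$, the criterion of \cite{WH} predicts that disorder is relevant when $\alpha+H>1$, that is, $\rho>1/H$. Part (3) covers the smaller range $\alpha+2H>2$. In that range Song, Wang and Wei \cite{SWW}, using the construction of \cite{LSWZ}, proved that the Wick-ordered partition functions converge to the solution. Both papers leave the remaining range open. The identity \eqref{e:key} settles existence there too.

\begin{theorem}\label{thm:WH}
If $\rho\in(\frac1H,2]$, then \eqref{e:she} has a unique $L^1$-solution for every $T$.
\end{theorem}

This result is not used in the proof of Theorem \ref{thm:main}. We do not study the convergence of the discrete model.

\subsection{Contributions and discussions}

Several ingredients come from earlier work. Trigonometric test functions give uniqueness in \cite[Proposition 4.6]{LSWZ}. Identity \eqref{e:key} says that $u(t,x)$ is the density of a randomized shift of the noise, in the sense of Shamov \cite{Sha} and \cite{QRV}. The formula $u=\fE_x[W(\nu_t)]$ is \cite[Theorem 1.6]{LSWZ}, where it is deduced from the existence proof; see \cite{HNS} for earlier formulas of this type. The left side of \eqref{e:key} is the $S$-transform of white noise analysis, whose growth of order two is classical \cite{PS}. Our small-time estimate is a variant of \cite[Proposition 3.2]{LSWZ}.

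The simplification comes from using \eqref{e:key} as a sufficient condition as well as a necessary one. The proof of Theorem \ref{thm:main} then needs no projected equations, no mutual energy of two local times, no truncation and no uniform integrability. One inequality replaces the chaos lower bounds and the comparison of coupling constants. Strict positivity, obtained in \cite{LSWZ} from a $0$--$1$ law, is immediate. No result of \cite{LSWZ} or \cite{QRV} is used in our proofs.

\subsection{Organization of the paper}

Section \ref{sec:pre} recalls classical facts and proves the characterization \eqref{e:key}. Section \ref{sec:Lp} treats $p>1$, and Section \ref{sec:global} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:WH} proves Theorem \ref{thm:WH}, and Appendix \ref{app} supports Remark \ref{rem:time}.

\section{Preliminaries}\label{sec:pre}

\subsection{Gaussian calculus}

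For $a,h\in\cH$ and $q\ge1$, Gaussian integration gives
\begin{equation}\label{e:wick}
\E[W(a)W(ih)]=e^{i\langle a,h\rangle},\qquad \|W(h)\|_{L^q}=e^{(q-1)\|h\|^2/2}.
\end{equation}
Multiple Wiener integrals $\I_n$ of different orders are orthogonal. For $f\in\cH^{\otimes n}$ and $p\ge2$ they satisfy (see \cite[Sections 1.1 and 1.4]{Nua})
\begin{equation}\label{e:chaos}
\E[\I_n(f)W(ih)]=i^n\langle f,h^{\otimes n}\rangle,\qquad \|\I_n(f)\|_{L^p}\le(p-1)^{n/2}\sqrt{n!}\,\|f\|.
\end{equation}
We also need the classical fact that measures of finite energy belong to $\cH^{\otimes n}$. For finite measures $\mu,\mu'$ on $\R^n$, which we identify with their densities when these exist, let
\[
\mE(\mu,\mu'):=\iint\prod_{j=1}^n|r_j-s_j|^{2H-2}\,\mu(\dd r)\mu'(\dd s).
\]

\begin{lemma}\label{lem:energy}
A finite measure $\mu$ on $(0,t)^n$ with $\mE(\mu,\mu)<\infty$ defines an element of $\cH^{\otimes n}$ such that $\|\mu\|^2=\mE(\mu,\mu)$ and $\langle\mu,h^{\otimes n}\rangle=\mu(\tilde h^{\otimes n})$ for bounded $h$. The variable $\I_n(\mu)$ is $\cF_t$-measurable.
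\end{lemma}

\begin{proof}
The kernel $|s|^{2H-2}$ is a mixture of the kernels $e^{-as^2}$, $a\ge0$. Parseval's formula for these and Tonelli's theorem give $\mE(\mu,\mu)=\int|\hat\mu|^2\dd\sigma^{\otimes n}$, where $\sigma$ is the spectral measure of the noise. By polarization, the Fourier transform carries $\mE$ to the inner product of $L^2(\sigma^{\otimes n})$ and embeds $\cH^{\otimes n}$ isometrically in that space. Restrict $\mu$ to a large compact subset of $(0,t)^n$ and then mollify it. By dominated convergence, each step changes $\hat\mu$ arbitrarily little in $L^2(\sigma^{\otimes n})$. So $\mu$ is a limit of smooth functions supported in $(0,t)^n$, and the claims follow.
\end{proof}

\subsection{Local time of the stable process}

In the rest of this section $\rho\in(1,2]$. The density $g(t,\cdot)$ is positive, even and unimodal. Together with scaling, this gives
\begin{equation}\label{e:g}
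g(t,x)\le\frac1{|x|},\qquad g(t,x)\le g(t,0)=\frac{\kappa\,t^{\alpha-1}}{\Gamma(\alpha)},
\end{equation}
where $\kappa=\kappa(\rho)>0$ and $\kappa(2)=\frac12$. The occupation density $L$ at $0$ exists and is continuous in time \cite[Chapter V]{Ber}. Kac's moment formula (see \cite{FP}) states that the measure $\fE_x[\nu_t^{\otimes n}]$ has the symmetric density $G_n$ given by
\begin{equation}\label{e:kac}
G_n(s)=g(t-s_n,x)\,g(s_n-s_{n-1},0)\cdots g(s_2-s_1,0),\qquad 0<s_1<\dots<s_n<t.
\end{equation}
For $n=1$ this is the occupation formula. The general case follows from the strong Markov property, because $\dd L$ is carried by the zeros of $X$. Define
\[
\cK_Vw(t,x):=\int_0^tg(t-s,x)V(s)w(s,0)\dd s.
\]

\begin{lemma}\label{lem:volterra}
For bounded measurable $V:[0,T]\to\mathbb C$,
\begin{equation}\label{e:series}
w_V(t,x):=\fE_x\big[e^{\nu_t(V)}\big]=\sum_{n\ge0}\frac1{n!}\int G_nV^{\otimes n}=\sum_{n\ge0}\cK_V^n1(t,x).
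\end{equation}
The series converges absolutely and uniformly, and $w_V=1+\cK_Vw_V$. If $w(\cdot,0)\in L^1[0,T]$ and $w=1+\cK_Vw$ at $(t,0)$ for a.e.\ $t$, then $w(\cdot,0)=w_V(\cdot,0)$ a.e.
\end{lemma}

\begin{proof}
By \eqref{e:g} and the beta integral,
\begin{equation}\label{e:iterate}
|\cK_V^nw(t,x)|\le\frac{(\kappa\|V\|_\infty)^n}{\Gamma(n\alpha)}\int_0^t(t-s)^{n\alpha-1}|w(s,0)|\dd s,
\end{equation}
with equality if $x=0$ and $V,w$ are positive constants. This bound, applied to $|V|$, allows us to expand the exponential and use \eqref{e:kac} term by term. For the last claim, $w-w_V=\cK_V^n(w-w_V)$ at $(t,0)$ for a.e.\ $t$, and this tends to $0$ by \eqref{e:iterate}.
\end{proof}

\subsection{Characterization of solutions}

\begin{proposition}\label{prop:char}
Let $\rho\in(1,2]$. A field satisfying (i) of Definition \ref{def:sol} is a modification of a solution if and only if \eqref{e:key} holds for every $(t,x)$. There is at most one solution.
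\end{proposition}

\begin{proof}
\emph{Uniqueness.} Suppose that \eqref{e:key} holds at a point $(t,x)$, and put
\[
Z_n(t,x):=\fE_x\Big[W\Big(\sum_{k\le n}\nu_t(\tilde e_k)e_k\Big)\Big].
\]
By \eqref{e:wick}, $Z_n$ also satisfies \eqref{e:key} for $h$ in the span of $e_1,\dots,e_n$. The Fourier transform on $\R^n$ is injective, so $\E[u(t,x)\,|\,\xi_1,\dots,\xi_n]=Z_n(t,x)$. Hence
\begin{equation}\label{e:determined}
u(t,x)=\lim_nZ_n(t,x)\ge0\quad\text{a.s.},\qquad \E|u(t,x)|=1.
\end{equation}
Thus uniqueness follows from the first assertion.

\emph{Test functions.} Let $h=\sum_{k\le n}\lambda_ke_k\in\cS$ and $w:=\E[uW(ih)]$. Take $F(y)=e^{i\lambda\cdot y+|\lambda|^2/2}$, so that $F(\xi_1,\dots,\xi_n)=W(ih)$ and $\partial_kF=i\lambda_kF$. At any point $(t,x)$ where
\begin{equation}\label{e:fubini}
\int_0^tg(t-s,x)\,\E|u(s,0)|\,\dd s<\infty,
\end{equation}
Fubini's theorem shows that \eqref{e:dual} for this $F$ is the equation
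\begin{equation}\label{e:volterra}
w(t,x)=1+\cK_{i\tilde h}w(t,x).
\end{equation}

\emph{Necessity.} Let $u$ be a solution. Since $u(\cdot,0)\in L^1([0,T]\times\Xi)$, condition \eqref{e:fubini} holds at $(t,0)$ for a.e.\ $t$. Lemma \ref{lem:volterra} gives $w(\cdot,0)=w_{i\tilde h}(\cdot,0)$ a.e. Inserting this in \eqref{e:volterra}, we obtain \eqref{e:key} wherever \eqref{e:fubini} holds. By \eqref{e:determined}, $\E|u(t,0)|=1$ for a.e.\ $t$, so \eqref{e:fubini} holds everywhere.

\emph{Sufficiency.} Assume \eqref{e:key} everywhere. By \eqref{e:determined}, $\liminf_nZ_n$ is a modification of $u$. It is jointly measurable in time and the noise, and its $L^1(\bP)$-norm is $1$. It therefore satisfies $u(\cdot,0)\in L^1([0,T]\times\Xi)$, \eqref{e:fubini} and (ii). Since $w=w_{i\tilde h}$ solves \eqref{e:volterra}, the identity \eqref{e:dual} holds for $F(y)=e^{i\lambda\cdot y}$. It extends to $F\in C_c^\infty(\R^n)$ by Fourier inversion. It extends to all $F$ in (iii) by cutting off and mollifying, as the approximations and their gradients converge boundedly and a.e.
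\end{proof}

\section{On \texorpdfstring{$L^p$}{Lp}-solutions with \texorpdfstring{$p>1$}{p>1}}\label{sec:Lp}

For $\rho\le1$ the kernel $g(t,0)=g(1,0)t^{-1/\rho}$ is not integrable at $0$, and this excludes all solutions.

\begin{proposition}\label{prop:small-rho}
If $\rho\in(0,1]$, then \eqref{e:she} has no solution.
\end{proposition}

\begin{proof}
Let $u$ be a solution and $\phi(s):=|u(s,0)\tilde e_k(s)|$. By (ii) and Fubini's theorem, almost surely, for a.e.\ $t$,
\[
\frac1\e\int_{t-\e}^t\phi(s)\dd s\le\int_{t-\e}^t(t-s)^{-1/\rho}\phi(s)\dd s\longrightarrow0\qquad(\e\downarrow0).
\]
Lebesgue's differentiation theorem gives $\phi=0$ a.e. So every $U_k$ vanishes, and $u\equiv1$ by \eqref{e:dual}. Then $\phi=0$ means $\tilde e_k=0$ a.e., which contradicts $\int e_k\tilde e_k=1$.
\end{proof}

The next result contains the remaining non-existence statements.

\begin{proposition}\label{prop:no-Lp}
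Let $\rho\in(1,2]$ and $p\in(1,\infty)$. Suppose that a solution satisfies $u(t,x)\in L^p(\bP)$ for some $t>0$ and some $x\ne0$. Then $\rho=2$ and
\[
(p-1)\,t^{2H-1}\le\frac4{H(2H-1)}.
\]
\end{proposition}

\begin{proof}
For $h\in\cS$, both $\E[u(t,x)W(zh)]$ and $w_{z\tilde h}(t,x)$ are entire functions of $z$. They agree on $i\R$ by \eqref{e:key}, hence also at $z=1$. H\"older's inequality and \eqref{e:wick} give
\begin{equation}\label{e:holder}
\fE_x\big[e^{\nu_t(\tilde h)}\big]\le\|u(t,x)\|_{L^p}\exp\Big\{\frac{\|h\|^2}{2(p-1)}\Big\}.
\end{equation}
This extends from the dense subspace $\cS$ to all bounded $h$ by Fatou's lemma. Indeed, for bounded $f$, \eqref{e:g} and \eqref{e:kac} give
\[
\fE_x|\nu_t(\tilde f)|\le\frac1{|x|}\int_0^T|\tilde f(s)|\dd s=\frac{\langle\operatorname{sgn}\tilde f,f\rangle}{|x|}\le\frac{\|\1_{[0,T]}\|}{|x|}\,\|f\|.
\]
Take $h=\lambda t^{1-2H}\1_{[0,t]}$ with $\lambda>0$. Then $\tilde h\ge\lambda$ on $[0,t]$, and \eqref{e:holder} yields
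\begin{equation}\label{e:upper}
\log w_\lambda(t,x)\le\log\|u(t,x)\|_{L^p}+\frac{\lambda^2t^{2-2H}}{2(p-1)H(2H-1)}.
\end{equation}

For a lower bound, use $w_\lambda=1+\cK_\lambda w_\lambda$, the monotonicity of $w_\lambda(s,0)=\fE_0[e^{\lambda L_s}]$ in $s$, and the equality case of \eqref{e:iterate}. With $y:=(\kappa\lambda)^{1/\alpha}t/2$, they give
\[
w_\lambda(t,x)\ge\lambda\,w_\lambda(t/2,0)\int_0^{t/2}g(s,x)\dd s,\qquad w_\lambda(t/2,0)=\sum_{n\ge0}\frac{y^{n\alpha}}{\Gamma(n\alpha+1)}.
\]
By Stirling's formula, the term $n=\lfloor y/\alpha\rfloor$ is $e^{y+o(y)}$. Hence
\[
\log w_\lambda(t,x)\ge(1+o(1))\,(\kappa\lambda)^{1/\alpha}\,t/2\qquad(\lambda\to\infty).
\]
If $\rho<2$, then $1/\alpha>2$, and this contradicts \eqref{e:upper}. If $\rho=2$, the right side is $(1+o(1))\lambda^2t/8$, and comparison with \eqref{e:upper} gives the stated bound.
\end{proof}

\begin{proposition}\label{prop:local}
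Let $\rho=2$ and $p\in(1,\infty)$. For small $T$, the series $u(t,x):=1+\sum_{n\ge1}\I_n(G_n)/n!$ defines an $L^p$-solution.
\end{proposition}

\begin{proof}
We may assume $p\ge2$. Fix $q\in(1/H,2)$; the constants below depend only on $H$ and $q$. By \eqref{e:g}, \eqref{e:kac}, the beta integral and Stirling's formula,
\[
\|G_n\|_{L^q}^q\le n!\,\frac{(Ct^{1-q/2})^n}{\Gamma(n(1-q/2)+1)}\le(Ct^{1-q/2})^n(n!)^{q/2}.
\]
Define $r$ by $1/r=2-2/q\in(2-2H,1)$. The norm of $|s|^{2H-2}$ in $L^r[-t,t]$ is $Ct^{2H-2/q}$. Young's convolution inequality on $\R^n$ therefore gives
\[
\mE(G_n,G_n)\le(Ct^{2H-2/q})^n\|G_n\|_{L^q}^2\le(Ct^{2H-1})^n\,n!.
\]
By Lemma \ref{lem:energy} and \eqref{e:chaos}, the $n$-th term of the series is $\cF_t$-measurable, with $L^p$-norm at most $(C(p-1)t^{2H-1})^{n/2}$. So the series converges in $L^p$ for all $t\le T$ if $T$ is small. By \eqref{e:chaos} and \eqref{e:series} its sum satisfies \eqref{e:key}, and Proposition \ref{prop:char} applies.
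\end{proof}

\section{On \texorpdfstring{$L^1$}{L1}-solutions}

\subsection{The case \texorpdfstring{$\alpha+2H>2$}{alpha+2H>2}}\label{sec:global}

\begin{proposition}\label{prop:global}
Let $\rho\in(\frac1{2H-1},2]$. Then $\nu_t\in\cH$ almost surely, and
\begin{equation}\label{e:FK}
u(t,x):=\fE_x[W(\nu_t)]=\fE_x\Big[\exp\Big\{\xi(\nu_t)-\frac12\|\nu_t\|^2\Big\}\Big]
\end{equation}
defines a solution for every $T$. Moreover, $u(t,x)>0$ a.s.
\end{proposition}

\begin{proof}
We have $\rho>1$ and $2H-2-1/\rho>-1$. By \eqref{e:kac} with $n=2$,
\[
\fE_x[\mE(\nu_t,\nu_t)]\le C\iint_{0<r<s<t}(t-s)^{-1/\rho}(s-r)^{2H-2-1/\rho}\dd r\dd s<\infty.
\]
By Lemma \ref{lem:energy}, for almost every path $\nu_t$ belongs to $\cH$, and $W(\nu_t)$ is a strictly positive $\cF_t$-measurable variable of mean one. The map $W:\cH\to L^1(\bP)$ is continuous, so the average \eqref{e:FK} exists in $L^1(\bP)$ and has the same three properties. Fubini's theorem and \eqref{e:wick} give
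\[
\E[u(t,x)W(ih)]=\fE_x\big[e^{i\langle\nu_t,h\rangle}\big]=\fE_x\big[e^{i\nu_t(\tilde h)}\big],\qquad h\in\cS,
\]
and Proposition \ref{prop:char} applies.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Extension to \texorpdfstring{$\alpha+H>1$}{alpha+H>1}}\label{sec:WH}

If $\alpha+2H\le2$, then $\nu_t$ has infinite energy unless it vanishes \cite[Lemma 4.20]{LSWZ}, so \eqref{e:FK} is not available. As in \cite{QRV,LSWZ}, we compute second moments on suitable sets of paths. We freeze one of the two paths and integrate over the other by Khas'minskii's argument \cite{Kha}, so that the self-energy never appears.

For $H=1$, Theorem \ref{thm:WH} is part (3) of Theorem \ref{thm:main}. Let $H<1$ and $\alpha+H>1$, and fix $(t,x)$. We can choose $\gamma$ with
\[
\max\{0,\,2-2H-\alpha\}<\gamma<\min\{\alpha,\,2-2H\}.
\]
Then $\e:=\alpha+\gamma+2H-2$ lies in $(0,\alpha)$. For a finite measure $\mu$ on $(0,t)$, set
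\[
R(\mu):=\sup_{r\in[0,t]}\int|r-v|^{-\gamma}\mu(\dd v).
\]
By lower semicontinuity the supremum may be taken over rational $r$, so $R(\nu_t)$ is measurable.

\begin{lemma}\label{lem:khas}
We have $R(\nu_t)<\infty$ almost surely. For every $j\ge1$,
\[
\sup_{\mu:\,R(\mu)\le j}\fE_x\big[e^{\mE(\mu,\nu_t)}\big]<\infty.
\]
\end{lemma}

\begin{proof}
By \eqref{e:g} and \eqref{e:kac}, $\fE_x[\nu_t(J)^n]\le n!\,(C|J|^\alpha)^n$ for every interval $J\subset[0,t]$. By Kolmogorov's criterion, $L$ is a.s.\ H\"older continuous on $[0,t]$ with an exponent in $(\gamma,\alpha)$. Summing over dyadic distances from $r$ gives $R(\nu_t)<\infty$.

Let $R(\mu)\le j$ and $V(s):=\int|s-v|^{2H-2}\mu(\dd v)$, so that $\mE(\mu,\nu_t)=\nu_t(V)$. For $b>0$, $r\le t$ and $y\in\R$, the inequality $e^{-z}\le z^{-\e}$ gives
\begin{align*}
\int_0^re^{-b(r-s)}g(r-s,y)V(s)\dd s
&\le Cb^{-\e}\int\!\!\int_\R|r-s|^{\alpha-\e-1}|s-v|^{2H-2}\dd s\,\mu(\dd v)\\
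&=Cb^{-\e}\int|r-v|^{-\gamma}\mu(\dd v)\le Cb^{-\e}j.
\end{align*}
The equality is by scaling. The inner integral converges for $v\ne r$ because both exponents exceed $-1$ and their sum is $-1-\gamma$. Choose $b=b(j)$ with $Cb^{-\e}j=\frac12$. By induction, $\cK_V^n1(r,y)\le2^{-n}e^{br}$. Formula \eqref{e:series} holds for all $V\ge0$ by Tonelli's theorem, so $\fE_x[e^{\nu_t(V)}]\le2e^{bt}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WH}]
For $j\ge1$, let $A_j:=\{j-1\le R(\nu_t)<j\}$ and $\mu_{j,n}:=\fE_x[\1_{A_j}\nu_t^{\otimes n}]$. Let $\nu_t'$ be an independent copy of $\nu_t$. By Tonelli's theorem and Lemma \ref{lem:khas},
\[
\sum_{n\ge1}\frac{\mE(\mu_{j,n},\mu_{j,n})}{n!}\le\fE_x^{\otimes2}\big[\1_{A_j\times A_j}\,e^{\mE(\nu_t,\nu_t')}\big]<\infty.
\]
By Lemma \ref{lem:energy} and orthogonality, the series $u_j:=\fP_x(A_j)+\sum_{n\ge1}\I_n(\mu_{j,n})/n!$ converges in $L^2(\bP)$ and is $\cF_t$-measurable. By \eqref{e:chaos},
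\[
\E[u_jW(ih)]=\fE_x\big[\1_{A_j}e^{i\nu_t(\tilde h)}\big],\qquad h\in\cS.
\]
The proof of \eqref{e:determined}, with $\1_{A_j}$ inserted in $Z_n$, shows that $u_j\ge0$. Since $\E[u_j]=\fP_x(A_j)$ and $\sum_j\fP_x(A_j)=1$, the sum $u(t,x):=\sum_ju_j$ converges in $L^1(\bP)$ and satisfies \eqref{e:key}. Proposition \ref{prop:char} gives existence and uniqueness.
\end{proof}

\appendix

\section{The need for integrability in time}\label{app}

We show that conditions (i)--(iii) of Definition \ref{def:sol} alone do not give uniqueness. Take $\rho=2$, $H=T=1$ and $e_1=1$. Then $\tilde e_1=1$, and $\xi_1$ generates $\cF_t$ for every $t>0$. We use a null solution of the heat equation of the kind constructed by Chung and Kim \cite{CK}:
\[
\theta(t,y):=\frac1{2\pi i}\int_{\partial D_c}g(t,y+\zeta)\exp(e^\zeta)\dd\zeta,\qquad D_c:=\{\operatorname{Re}\zeta>c,\ |\operatorname{Im}\zeta|<\pi\}.
\]
Here $g(t,z)=(4\pi t)^{-1/2}e^{-z^2/4t}$, and $\exp(e^\zeta)$ decays doubly exponentially along $\partial D_c$. The function $\theta$ is real, does not depend on $c$ by Cauchy's theorem, and solves $\partial_t\theta=\partial_y^2\theta$. For $t>0$, both $\theta(t,\cdot)$ and $\partial_y\theta(t,\cdot)$ are integrable, and
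\[
\Big|\int_\R\theta(t,y)\dd y\Big|=\Big|\frac1{2\pi i}\oint_{|z|=e^c}\frac{e^z}z\dd z\Big|=1.
\]
Given $y_0$, the choice $c=4-y_0$ shows that $\theta$ and its derivatives are bounded on $(0,1]\times[y_0,\infty)$ and vanish there as $t\downarrow0$. The solution formula for the Neumann problem on a half-line then gives
\[
\theta(t,y+|x|)=-2\int_0^tg(t-s,x)\,\partial_y\theta(s,y)\dd s.
\]
Let $\varphi$ be the standard normal density. Set $v(0,x):=0$ and $v(t,x):=-\partial_y\theta(t,2\xi_1+|x|)/\varphi(\xi_1)$ for $t>0$. Then
\[
U(t,x):=\int_0^tg(t-s,x)v(s,0)\dd s=\frac{\theta(t,2\xi_1+|x|)}{2\varphi(\xi_1)}.
\]
Both $v(t,x)$ and $U(t,x)$ are in $L^1(\bP)$, and integration by parts gives $\E[v(t,x)F(\xi_1)]=\E[U(t,x)F'(\xi_1)]$ for $F$ as in (iii). So if $u$ is the solution \eqref{e:FK}, then $u+v$ is a different field that also satisfies (i)--(iii).

\end{document}
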